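\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sct}{\mathrm{sct}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\wct}{\mathrm{wct}}
\newcommand{\swct}{\mathrm{swct}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\cwgt}{\mathrm{cwgt}}
\newcommand{\swgt}{\mathrm{swgt}}

\begin{document}

\title[Category weight estimates of covering type]{A short proof of the category weight estimates of covering type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Govc, Marzantowicz and Pave\v{s}i\'c found lower bounds for the size of good covers and triangulations of a space $X$ in terms of a non-zero cohomology product and the category weights of its factors. We deduce their estimates from one statement: in a finite complex homotopy equivalent to $X$, any $j$ simplices are disjoint from some simplex of an explicitly given dimension $d_j$. The proof of this statement uses only the definition of category weight, a linear homotopy and the relative cup product. It shows in addition that the estimate bounds the covering type for arbitrary category weights, and not only for strict ones.
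\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To \emph{triangulate} a compact space $X$ is to identify it with the geometric realization of a finite simplicial complex. The least number of vertices for which this can be done is denoted $\Delta(X)$. One construction suffices to bound $\Delta(X)$ from above, but a lower bound has to exclude all small complexes at once, so it is usually extracted from a topological invariant.

Lower bounds based on cup products go back to Arnoux and Marin \cite{AM}. Govc, Marzantowicz and Pave\v{s}i\'c \cite{GMP1} extended them to the covering type $\ct(X)$ of Karoubi and Weibel \cite{KW}. In \cite{GMP2} they refined the method by means of the category weight of Fadell and Husseini \cite{FH}. To a sequence $s$ of classes with non-zero product, and to lower bounds $\bw$ for their weights, they attach an explicit integer $\wct(s;\bw)$. Their main results \cite[Theorems 3.3 and 3.4]{GMP2} say that $\wct(s;\bw)$ is a lower bound for the strict covering type $\sct(X)$, and that it is a lower bound for $\ct(X)$ if $\bw$ is bounded by the strict weight of Rudyak \cite{Rudyak} and Strom \cite{Strom}. For many classical families of spaces, asymptotically much larger bounds were recently obtained through Morse theory by Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{FHMNV}. Our subject is the general, explicit inequality of \cite{GMP2}.

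The proof in \cite{GMP2} works inside a given good cover and removes from it one intersecting subfamily after another. Each stage calls on the Nerve Theorem twice, for the part removed and for the part that is left. It also calls on a lemma about restrictions of subproducts, which rests on the superadditivity of category weight. Since category weight is not homotopy invariant, the passage from $\sct(X)$ to $\ct(X)$ then takes a second theorem and a second notion of weight.

We start instead from an arbitrary homotopy equivalence $\varphi\colon X\to|K|$ with a finite complex, and pull back the barycentric coordinates of $K$ to $X$. The weights are then used only in $X$, so their lack of invariance does no harm. A single application of the cup product gives Theorem \ref{thm:disjoint}, and counting vertices gives
\[
\Delta(X)\ge\sct(X)\ge\ct(X)\ge\wct(s;\bw)
\]
for every $\bw$, strict or not. This contains both estimates of \cite{GMP2}. The argument needs neither superadditivity nor strict weights, and no subfamily of a cover is ever considered. The Nerve Theorem is used once, to produce $K$.

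The individual devices have precedents. Counting disjoint simplices, or disjoint intersecting subfamilies, is the scheme of \cite{GMP1,GMP2}, and we keep it. It is also used by Avvakumov, Balitskiy, Hubard and Karasev \cite{ABHK}, who in addition apply the cup product to complementary full subcomplexes. Pulling back closed sets and categorical sets along a homotopy equivalence is how Farber and Sch\"utz \cite{FS} prove the invariance of their homological category weight.

\medskip
{\bf Outline.} Section \ref{sec:prelim} fixes the definitions and states the two classical facts that we use. Section \ref{sec:estimates} contains the proof, which consists of Lemma \ref{lem:factor} and Theorems \ref{thm:disjoint} and \ref{thm:ct}. The results of \cite{GMP2} are recovered in Corollary \ref{cor:GMP}. Section \ref{sec:examples} gives two short computations.

\section{Good covers and category weight}\label{sec:prelim}

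As in \cite{GMP2}, the space $X$ is path-connected, has the homotopy type of a CW-complex and admits a finite good cover. Cohomology is singular, with coefficients in a commutative unital ring $R$, and $|u|$ is the degree of a homogeneous class $u$.

\subsection{Covering type and the nerve}

An open cover is \emph{good} if every non-empty intersection of finitely many of its members is contractible. The \emph{strict covering type} $\sct(X)$ is the least size of a good cover of $X$, and the \emph{covering type} $\ct(X)$ is the least value of $\sct(Y)$ for $Y\simeq X$. The open vertex stars of a triangulation form a good cover, so for triangulable $X$ we have
\begin{equation}\label{eq:chain}
\Delta(X)\ge\sct(X)\ge\ct(X).
\end{equation}
The \emph{nerve} of a cover is the simplicial complex whose vertices are the members of the cover and whose simplices are the subfamilies with a common point.

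\begin{theorem}[Nerve Theorem]\label{thm:nerve}
A space of the homotopy type of a CW-complex is homotopy equivalent to the nerve of each of its finite good covers.
\end{theorem}

For paracompact spaces see \cite[Corollary 4G.3]{Hatcher}. In general McCord \cite{McCord} provides a weak homotopy equivalence, which is a homotopy equivalence by Whitehead's theorem.

\subsection{Category weight and cup products}

A subset of $X$ is \emph{categorical} if its inclusion in $X$ is null-homotopic. We write $\cat_X(A)\le k$ if $A\subseteq X$ can be covered by at most $k$ open categorical subsets of $X$. The least such $k$ for $A=X$ is the category $\cat(X)$.

\begin{definition}[\cite{FH}, cf.\ {\cite[Definition 1]{FS}}]\label{def:cwgt}
Let $u$ be a non-zero class of positive degree. Its \emph{category weight} $\cwgt(u)$ is the largest $k$ such that $u|_A=0$ for all closed $A\subseteq X$ with $\cat_X(A)\le k$.
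\end{definition}

The \emph{strict category weight} $\swgt(u)$ is the largest $k$ such that $f^*(u)=0$ for every map $f\colon A\to X$ whose domain is covered by $k$ open sets on which $f$ is null-homotopic. Taking inclusions for $f$ shows that $\swgt(u)\le\cwgt(u)$, and clearly $\swgt(u)\ge 1$. We need the strict weight only to state Corollary \ref{cor:GMP}.

The second classical fact is the principle behind the cup-length bound for $\cat(X)$. If the interiors of $B_1,\ldots,B_r$ cover $X$ and $c_1,\ldots,c_r\in H^*(X;R)$, then
\begin{equation}\label{eq:cup}
c_i|_{B_i}=0\ \text{ for all } i\quad\Longrightarrow\quad c_1\cdots c_r=0 .
\end{equation}
Indeed, $c_i$ lifts to $H^*(X,\operatorname{Int}B_i;R)$, and the relative cup product of the lifts \cite[Section 3.2]{Hatcher} lies in $H^*(X,X;R)=0$.

\section{Weighted estimates from disjoint simplices}\label{sec:estimates}

Throughout this section $s=(u_1,\ldots,u_n)$ is a sequence of homogeneous classes of positive degree in $H^*(X;R)$, with product $\widehat s=u_1\cdots u_n\ne0$.

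\begin{definition}[\cite{GMP2}]\label{def:wct}
A \emph{weight estimator} $\bw$ gives each non-zero homogeneous class $u$ of positive degree an integer $\bw(u)$ with $1\le\bw(u)\le\cwgt(u)$. It is \emph{strict} if always $\bw(u)\le\swgt(u)$. The weight of a sequence is the sum of the weights of its terms. With $W=\bw(s)$, put
\[
\wct(s;\bw)=1+W+\sum_{k=1}^{W}\max\big\{\,|\widehat{s'}|\ \big|\ s'\text{ a subsequence of }s,\ \bw(s')\le k\,\big\},
\]
where the empty subsequence counts as having degree $-1$. Finally, $\swct(X)$ is the maximum of $\wct(s;\swgt)$ over all $R$ and $s$.
\end{definition}

It is more convenient to record the factors that are left out. For $0\le j\le W$ let
\[
d_j=\max\Big\{\sum_{i\notin I}|u_i|\ \Big|\ I\subseteq\{1,\ldots,n\},\ \sum_{i\in I}\bw(u_i)\ge j\Big\}.
\]
Thus $d_j$ is the largest degree that can remain when factors of total weight at least $j$ are deleted from $\widehat s$. The $k$-th maximum in Definition \ref{def:wct} is $d_{W-k}$ if this number is positive, and $-1$ otherwise. Since $d_W=0$, we get
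\begin{equation}\label{eq:wct}
\wct(s;\bw)=1+\sum_{j\,:\,d_j>0}(1+d_j)\ \le\ \sum_{j=0}^{W}(1+d_j).
\end{equation}
The right-hand side is the number of vertices in disjoint simplices of dimensions $d_0,\ldots,d_W$. We are going to find such simplices.

Let $K$ be a finite simplicial complex with vertex set $V$, let $N$ be the number of its vertices, and let $\varphi\colon X\to|K|$ be a homotopy equivalence. We regard simplices as subsets of $V$, and write $\varphi_v(x)$ for the barycentric coordinates of $\varphi(x)$. For $S\subseteq V$ let $K[S]$ be the subcomplex of all simplices contained in $S$, and put
\[
t_S=\sum_{v\in S}\varphi_v,\qquad
U_S=\{x\in X\mid t_S(x)>0\},\qquad
A_S=\Big\{x\in X\ \Big|\ t_S(x)\ge\frac1{2N}\Big\}.
\]
The set $A_S$ is closed in $X$ and lies in the open set $U_S$.

\begin{lemma}\label{lem:factor}
The inclusion $U_S\hookrightarrow X$ factors up to homotopy through $|K[S]|$. In particular, $U_\tau$ is categorical for every simplex $\tau$ of $K$.
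\end{lemma}

\begin{proof}
Define $\rho\colon U_S\to|K[S]|$ by $\rho(x)=t_S(x)^{-1}\sum_{v\in S}\varphi_v(x)\,v$. The points $\rho(x)$ and $\varphi(x)$ lie in a common simplex, so $\rho$ and $\varphi|_{U_S}$ are linearly homotopic in $|K|$. If $\psi$ is a homotopy inverse of $\varphi$, then the inclusion is homotopic to $\psi\varphi|_{U_S}$ and hence to $\psi\rho$. The second claim holds because $|K[\tau]|$ is contractible.
\end{proof}

\begin{theorem}\label{thm:disjoint}
Let $\bw$ be a weight estimator, let $K$ be a finite complex with $|K|\simeq X$, and let $0\le j\le W$. For any $j$ simplices of $K$ there is a $d_j$-dimensional simplex of $K$ that is disjoint from all of them.
\end{theorem}

\begin{proof}
Choose $I$ that attains the maximum in the definition of $d_j$. Then $b=\prod_{i\notin I}u_i$ has degree $d_j$, where an empty product is $1\in H^0(X;R)$. Since $\sum_{i\in I}\bw(u_i)\ge j$, we can distribute the given simplices among the indices $i\in I$ so that $i$ receives at most $\bw(u_i)$ of them. Let $S_i$ be the union of the simplices received by $i$, and let $T=V\setminus\bigcup_{i\in I}S_i$.

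The closed set $A_{S_i}$ is covered by the categorical sets $U_\tau$, with $\tau$ running over the simplices received by $i$. Hence $u_i|_{A_{S_i}}=0$ by the definition of category weight. Every point of $X$ has a coordinate $\varphi_v(x)\ge1/N$, so the interiors of $A_T$ and of the sets $A_{S_i}$ cover $X$. As $b\cdot\prod_{i\in I}u_i=\pm\widehat s\ne0$, it follows from \eqref{eq:cup} that $b|_{A_T}\ne0$. By Lemma \ref{lem:factor}, restriction to $A_T$ factors through $H^{d_j}(K[T];R)$. This group is therefore non-zero, so $K[T]$ contains a simplex of dimension $d_j$.
\end{proof}

\begin{theorem}\label{thm:ct}
For every weight estimator $\bw$ and every sequence $s$ with $\widehat s\ne0$,
\[
\ct(X)\ \ge\ \sum_{j=0}^{W}(1+d_j)\ \ge\ \wct(s;\bw).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:nerve} there is a complex $K$ with $\ct(X)$ vertices and $|K|\simeq X$. For $j=0,\ldots,W$, Theorem \ref{thm:disjoint} provides a $d_j$-dimensional simplex $\sigma_j$ disjoint from $\sigma_0,\ldots,\sigma_{j-1}$. Count their vertices and apply \eqref{eq:wct}.
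\end{proof}

The main results of \cite{GMP2}, numbered there as Theorems 3.3 and 3.4 and Corollary 3.5, are now immediate.

\begin{corollary}\label{cor:GMP}
Let $\bw$ be a weight estimator and let $\widehat s\ne 0$.
\begin{itemize}
\item[(a)] We have $\sct(X)\ge\wct(s;\bw)$, and $\Delta(X)\ge\wct(s;\bw)$ if $X$ is triangulable.
\item[(b)] We have $\ct(X)\ge\swct(X)$. The number $\swct(X)$ is a homotopy invariant, and it is at least $\wct(s;\bw)$ if $\bw$ is strict.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{thm:ct} and \eqref{eq:chain}. The inequality $\ct(X)\ge\swct(X)$ is Theorem \ref{thm:ct} for $\bw=\swgt$.

The other two claims are formal. Let $h\colon Y\to X$ be a homotopy equivalence. Every map into $X$ is homotopic to some $hf$, and $hf$ is null-homotopic on the same subsets as $f$. So the ring isomorphism $h^*$ preserves strict weights, and $\swct(Y)=\swct(X)$. Finally, raising the weights decreases neither $W$ nor any $d_j$, so the equality in \eqref{eq:wct} gives $\wct(s;\bw)\le\wct(s;\swgt)$ for strict $\bw$.
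\end{proof}

\begin{remark}
Only the relation $\psi\varphi\simeq\mathrm{id}_X$ was used. The bound of Theorem \ref{thm:ct} therefore holds for the number of vertices of every finite complex that dominates $X$.
\end{remark}

\begin{remark}
The $j$ simplices in Theorem \ref{thm:disjoint} are arbitrary, so each $\sigma_j$ may be obtained from a different product, a different coefficient ring or another argument altogether. For instance, taking for $\sigma_0$ a simplex of top dimension replaces $d_0=|\widehat s|$ by the homotopy dimension of $X$, which is the first improvement in \cite[Remark 3.7]{GMP2}.
\end{remark}

\section{Covering type of lens spaces and of $Sp(2)$}\label{sec:examples}

We close by revisiting two computations from \cite{GMP2}.

\begin{example}
Let $L$ be the lens space $S^{2n+1}/\ZZ_p$, with $p$ an odd prime and $n\ge1$. If $x$ generates $H^1(L;\ZZ_p)$ and $y$ is its Bockstein, then $xy^n\ne0$, and $\cwgt(y)\ge2$ by \cite{FH}. Put $\bw(x)=1$ and $\bw(y)=2$. Then $W=2n+1$ and $d_j=2n+1-j$. Every finite complex homotopy equivalent to $L$ thus contains disjoint simplices of all dimensions from $0$ to $2n+1$, and
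\[
\ct(L)\ge1+2+\cdots+(2n+2)=(n+1)(2n+3).
\]
This is the bound of \cite[Example 3.9]{GMP2}, obtained here without strict weights. For large $n$ it is superseded by \cite{FHMNV}.
\end{example}

\begin{example}
The inequality $\sct(Sp(2))\ge24$ is stated in \cite[Example 3.11]{GMP2}. We show that $\ct(Sp(2))\ge24$. Let $K$ be a finite complex with $|K|\simeq Sp(2)$. The integral cohomology is exterior on generators of degrees $3$ and $7$. Giving both of them weight $1$, we get from Theorem \ref{thm:disjoint} disjoint simplices $\sigma_0$ and $\sigma_1$ with $11$ and $8$ vertices. Let $T$ be the set of the other vertices.

The group $Sp(2)$ is $2$-connected, and $\cat(Sp(2))=4$ by Schweitzer \cite{Schweitzer}. If $K[T]$ had dimension at most $2$, then by Lemma \ref{lem:factor} the three sets $U_{\sigma_0}$, $U_{\sigma_1}$, $U_T$ would form a categorical cover, which is impossible. So $T$ contains a simplex $\sigma_2$ with $4$ vertices. For the same reason $T\ne\sigma_2$. Hence $K$ has at least $11+8+4+1=24$ vertices.
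\end{example}

\end{document}
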